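\documentclass[12pt]{article}
\usepackage{amsmath}

\begin{document}

\begin{center}
{\LARGE \bf Flat galaxy rotation curves without dark matter
and without a Solar System quadrupole}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{10mm}
\begin{abstract}
We construct a nonlocal action which gives flat rotation curves, the exact
baryonic Tully-Fisher relation, universal free fall and enhanced lensing.
Its only new dimensional constant is the acceleration $a_0$.
The radial acceleration relation holds exactly in spherical systems whose
density decreases outwards. Nevertheless the anomalous Solar System
quadrupole, which puts the standard modified gravity theories in conflict with
the Cassini data, vanishes in a uniform galactic field of any strength.
\end{abstract}

\newpage

\section{Introduction}

In the outer parts of galaxies the rotation speed tends to a constant $V_{flat}$.
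This constant obeys the baryonic Tully-Fisher relation $V_{flat}^4=GM_{bar}a_0$
with $a_0\approx1.2\cdot10^{-10}$ m/s$^2$ \cite{btf}. More generally, the observed
acceleration $g_{obs}$ is a function of the Newtonian acceleration $g_N$ of the
baryons. This radial acceleration relation is well fitted by \cite{rar}
\begin{equation}\label{rar}
g_{obs}=\nu(g_N/a_0)\,g_N,\qquad \nu(z)=\frac{1}{1-e^{-\sqrt z}}.
\end{equation}
Since only visible matter enters these laws, it is natural to look for an
explanation which needs no dark halo.

Larin \cite{larin} obtained a logarithmic potential from a tensor field with a
nonlocal kinetic term, coupled to an object of mass $m$ with the strength
$(1+m/m^*)^{-1/2}$. His result is $V_{flat}^4\propto M_{bar}/(1+M_{star}/m^*)$,
so stars of different masses fall differently. The result also requires the galaxy
to be counted as one object. If it is counted as a collection of equal stars,
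the same action gives $V_{flat}^2\propto M_{bar}$. Milgrom raised an objection
of this kind against related models \cite{lin}.

Modified Newtonian dynamics (MOND) \cite{mond} is free of these difficulties in its
Lagrangian forms, AQUAL \cite{aqual} and QUMOND \cite{qumond}. It also has
relativistic versions which describe lensing \cite{bm,san,sz,bs}.
But AQUAL and QUMOND meet a serious problem in the Solar System. The field of the
Galaxy, even if exactly uniform, adds to the potential of the Sun a term \cite{m09,bn}
\begin{equation}\label{q2}
\delta\Phi=-\frac{Q_2}{2}\,x^ix^j\Big(e_ie_j-\frac13\delta_{ij}\Big),
\end{equation}
where $e$ is the direction of that field. The fit (\ref{rar}) leads to
$Q_2\approx2.9\cdot10^{-26}$ s$^{-2}$ \cite{dhf}, whereas Cassini tracking gave
$(3\pm3)\cdot10^{-27}$ s$^{-2}$ \cite{hees}. With the updated Cassini analysis the
discrepancy is $3$--$15\sigma$, depending on the galaxy sample and the mass
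models \cite{wp}.

The review \cite{fd} concludes that most likely one needs either a new scale besides
$a_0$ or a modification of inertia. Screening by a new scale was constructed in
\cite{bde,gq}, and modified inertia in \cite{mi}. The tripotential theories \cite{tri}
keep a single scale and an algebraic law in spherical symmetry, but we know of no
proof that any of them removes the quadrupole.

Here we show that the quadrupole can be removed without a new scale and without
changing inertia or the function $\nu$. We decompose the Newtonian field into the
contributions of different length scales and add these contributions in magnitude
in the argument of $\nu$. To our knowledge this is the first modified gravity action
with the single scale $a_0$ for which both the spherical law (\ref{rar}) and
$Q_2=0$ are derived.

Several ingredients are borrowed. The two-potential structure is that of QUMOND, and
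Milgrom pointed out that it admits arbitrary functionals of the Newtonian potential
\cite{gq}. The preferred foliation is used as in \cite{bm,san}. The decomposition by the
heat equation is standard \cite{stein}. Adding internal and external accelerations as
scalars is an old approximate recipe, see \cite{fm}. What is new is the functional
(\ref{F}) below and its consequences.

\section{Main part}

We take the action, with $c=1$ and the signature $(-,+,+,+)$,
\begin{equation}\label{action}
S=\frac{1}{16\pi G}\int d^4x\sqrt{-g}\,\Big[R
+2\gamma^{\mu\nu}(\alpha_\mu-\partial_\mu\psi)(\alpha_\nu-\partial_\nu\psi)+4F\Big]+S_m .
\end{equation}
The matter action $S_m$ couples all matter to the metric $g_{\mu\nu}$ alone.
There are two new scalar fields, $T$ and $\psi$. The surfaces $T=const$ are spacelike,
with unit normal $N^\mu$ and induced metric $\gamma_{\mu\nu}$, and
$\alpha_\mu=N^\nu N_{\mu;\nu}$.

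To define $F$, let $\nabla$ and $\Delta$ be the gradient and the Laplacian on these
surfaces. For $\tau>0$ put
\begin{equation}\label{us}
\psi_\tau=e^{\tau\Delta}\psi,\qquad u_\tau=-\partial_\tau\nabla\psi_\tau,\qquad
s_\tau=\int_\tau^\infty|u_{\tau'}|\,d\tau' .
\end{equation}
The vector $u_\tau d\tau$ is the part of $\nabla\psi$ which belongs to the length
$\sqrt\tau$. The scalar $s_\tau$ is the sum of the magnitudes of the parts belonging to
larger lengths. At each point we set
\begin{equation}\label{F}
F=\int_0^\infty k(s_\tau)\,u_\tau\cdot q_\tau\,d\tau,\qquad
q_\tau=\int_\tau^\infty w(s_{\tau'})\,u_{\tau'}\,d\tau' .
\end{equation}
All values of $\tau$ are integrated over, so no length is singled out.
The functions in (\ref{F}) are
\begin{equation}
w(s)=e^{-\beta s/a_0},\quad W(s)=\int_0^s w(s')\,ds',\quad
h(s)=s\,[\nu(s/a_0)-1],\quad k=\frac hW .
\end{equation}

The number $\beta\ge0$ is arbitrary. The simplest choice is $\beta=0$, for which
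$k=\nu-1$ and $q_\tau=\nabla\psi_\tau$. In that case QUMOND would be recovered by
replacing $s_\tau$ with $|\nabla\psi_\tau|$.

The function $\nu\ge1$ may be any twice continuously differentiable function such that
$\sqrt z\,\nu(z)\to1$ as $z\to0$ and
\begin{equation}\label{cond}
\Big|\frac{d^j(\nu-1)}{dz^j}\Big|\le C z^{-1/2-j}(1+z)^{-3},\qquad j=0,1,2.
\end{equation}
The function (\ref{rar}) is of this type. In the proofs we measure accelerations in
units of $a_0$, and $C$, $c_1$ denote positive constants whose values may change from
line to line. From (\ref{cond}),
\begin{equation}\label{kb}
|k^{(j)}(s)|\le Cs^{-1/2-j}(1+s)^{-2},\qquad j=0,1,2.
\end{equation}

\medskip
{\bf The weak field limit.}
Consider a static configuration with $T=t$ and $g_{00}=-(1+2\Phi)$, so that
$\alpha_i=\partial_i\Phi$. We count $\Phi$, $\psi$, the perturbation of the spatial metric,
and $a_0$ times the size of the system as quantities of first order. The new terms in
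(\ref{action}) are then of second order. They do not contain the shift vector, and the
perturbation of the spatial metric enters them only at third order.
Hence the $0i$ and $ij$ equations are those of linearized General Relativity, and for
nonrelativistic matter they give
\begin{equation}\label{metric}
ds^2=-(1+2\Phi)dt^2+(1-2\Phi)\,d\vec x^{\,2}.
\end{equation}
The equation for $T$ follows from the others by general covariance.

On the metric (\ref{metric}) the Einstein-Hilbert term equals $-|\nabla\Phi|^2/8\pi G$.
Adding the new terms and the kinetic energy of matter, we get the Lagrangian density
\begin{equation}\label{lag}
{\cal L}=-\frac{1}{8\pi G}\Big(2\nabla\Phi\cdot\nabla\psi-|\nabla\psi|^2-2F\Big)
+\rho\Big(\frac{V^2}{2}-\Phi\Big).
\end{equation}
It defines a Galilei invariant nonrelativistic theory, to which the four statements
below refer.

Variation of $\Phi$ gives $\Delta\psi=4\pi G\rho$. Thus $\psi$ is the Newtonian potential and
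\begin{equation}
u_\tau=-4\pi G\,\nabla K_\tau*\rho,\qquad K_\tau(y)=(4\pi\tau)^{-3/2}e^{-|y|^2/4\tau}.
\end{equation}
Variation of $\psi$ gives $\Phi=\delta U/\delta\rho$, where
\begin{equation}\label{U}
U=\frac12\int\rho\psi\,d^3y-\frac{1}{4\pi G}\int F\,d^3y
\end{equation}
is the potential energy. As with any logarithmic potential, only differences of $U$ at
equal total mass are finite. We shall use the elementary relations
\begin{equation}\label{K}
\int_0^\infty|\nabla K_\tau(y)|\,d\tau=\frac{1}{4\pi|y|^2},\qquad
|\nabla^jK_\tau(y)|\le \frac{C}{(|y|+\sqrt\tau)^{3+j}} .
\end{equation}
The first one gives $s_0(y)\le G\int\rho(y')|y-y'|^{-2}d^3y'$.

\medskip
{\bf The potential.}
Introduce
\[
n_\tau=\frac{u_\tau}{|u_\tau|},\qquad p_\tau=\int_0^\tau k(s_{\tau'})u_{\tau'}d\tau',\qquad
X_\tau=k'(s_\tau)q_\tau+w'(s_\tau)p_\tau .
\]
Varying (\ref{F}) and exchanging the order of integrations, we find
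$\delta F=\int[(kq+wp)\cdot\delta u+(u\cdot X)\delta s]\,d\tau$.
Since $\delta s_\tau=\int_\tau^\infty n\cdot\delta u\,d\tau'$, a second exchange gives
\begin{equation}\label{P}
\delta F=\int_0^\infty P_\tau\cdot\delta u_\tau\,d\tau,\qquad P_\tau=A_\tau+n_\tau B_\tau,
\end{equation}
where $A=kq+wp$ and $B_\tau=\int_0^\tau u\cdot X\,d\tau'$. Differentiation shows that
\begin{equation}\label{AB}
\partial_\tau A=-|u|X,\qquad \partial_\tau B=u\cdot X,\qquad A_0=k(s_0)q_0,\qquad B_0=0 .
\end{equation}
Therefore, up to a constant, $\Phi=\psi+\chi$ with
\begin{equation}\label{chi}
\chi(x)=\int_0^\infty d\tau\int d^3y\;P_\tau(y)\cdot\big[\nabla K_\tau(y-x)-\nabla K_\tau(y)\big].
\end{equation}
The potential is thus given by quadratures, and no nonlinear equation has to be solved.

We need three estimates. They follow from (\ref{kb}), from $|q_\tau|\le s_\tau$ and from
the substitution $|u|d\tau=-ds$. Each of $|kq|$, $|p|\le\int_0^{s_0}k\,ds$ and
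$|B|\le\int_0^{s_0}|X|\,ds$ is at most $C\min(1,\sqrt{s_0})$. Hence
\begin{equation}\label{e1}
|P_\tau|\le C\min(1,\sqrt{s_0}).
\end{equation}
For a bounded system $P=O(1/|y|)$, so (\ref{chi}) converges absolutely.

Next suppose that $s_\tau\ge b_0$, where $0<b_0\le1$. Then $|X|\le Cb_0^{-1/2}$ on
$(0,\tau)$, and (\ref{AB}) gives
\begin{equation}\label{e2}
|A_\tau-A_0|+|B_\tau|\le Cb_0^{-1/2}\int_0^\tau|u|\,d\tau' .
\end{equation}
If moreover $\tilde u$ is another function of $\tau$ with
$\epsilon=\int_0^\infty|u-\tilde u|\,d\tau'\le b_0/2$, then
\begin{equation}\label{e3}
|A_\tau-\tilde A_\tau|+|B_\tau-\tilde B_\tau|\le Cb_0^{-1/2}\epsilon .
\end{equation}
Indeed, $|s-\tilde s|\le\epsilon$ everywhere. Writing
$f(s)u-f(\tilde s)\tilde u=f(\tilde s)(u-\tilde u)+[f(s)-f(\tilde s)]u$ for $f=w$ and $f=k$,
we get $|q-\tilde q|\le C\epsilon$ and $|p-\tilde p|\le Cb_0^{-1/2}\epsilon$.
This proves the bound for $A$. It also gives
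$|X-\tilde X|\le C\epsilon\,(s^{-3/2}+b_0^{-1/2}\beta e^{-\beta s})$.
Integrating this over $s\ge b_0$ and using $|\tilde X|\le Cb_0^{-1/2}$, we get the bound for $B$.

For a finite change $\delta u$, eq.(\ref{P}) holds with $P$ averaged over the segment
$u+\theta\,\delta u$, $0\le\theta\le1$. The points $(\theta,\tau)$ where
$u+\theta\,\delta u=0$ but $\delta u\ne0$ have measure zero. The singularity of $k$ at
$s=0$ is treated by replacing $k(s)$ with $k(s+\kappa)$ and letting $\kappa\to0$,
since (\ref{e1}) is uniform in $\kappa$.

\medskip
{\bf Free fall and rotation curves.}
Let the galaxy have a bounded density $\rho\ge0$ with compact support and mass $M_{bar}>0$.

\medskip
{\it Statement 1. Let $\eta$ and $\eta'$ be the mass distributions, normalized to unity,
of one bounded body in two positions. The body may be a point. If its mass $m$ tends to
zero, then}
\begin{equation}\label{wep}
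U[\rho+m\eta]-U[\rho+m\eta']=m\int\Phi\,(\eta-\eta')\,d^3x+o(m),
\end{equation}
{\it where $\Phi$ is the potential of the galaxy alone.}

\medskip
The Newtonian self-energy cancels in the difference, so only $F$ has to be considered.
Apply the finite form of (\ref{P}) with $\delta u=-4\pi Gm\nabla K_\tau*(\eta-\eta')$.
By (\ref{K}), the function $m^{-1}\int|\delta u|\,d\tau$ is locally integrable in $y$ and
is $O(|y|^{-3})$ at infinity. Together with (\ref{e1}) this gives an integrable majorant
independent of $m$. The field $u_\tau(y)$ of the galaxy is analytic in $y$ and not
identically zero, so it is nonzero almost everywhere. By (\ref{e3}), $P$ then tends almost
everywhere to its value for the galaxy alone. Dominated convergence gives (\ref{wep}).

Thus all light bodies move in the same potential, however strong their internal fields are.

The action contains no division of matter into objects, and $F$ is insensitive to the
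graininess of $\rho$. To see this, replace $\rho$ by independently placed stars of mass $m$.
Estimating by the first and by the second moment, the mean of $|\delta u_\tau|$ is at most
$CG\min(\rho_{max}\tau^{-1/2},\sqrt{m\rho_{max}}\,\tau^{-5/4})$.
Integration over $\tau$ and (\ref{e1}) bound the mean of $|\delta F|$ by
$Ca_0Gm^{1/3}\rho_{max}^{2/3}$. For solar masses and a density of $0.1M_\odot/$pc$^3$,
$Gm^{1/3}\rho_{max}^{2/3}$ is about $3\cdot10^{-4}a_0$.

\medskip
{\it Statement 2. If $\rho$ is spherical and does not increase with radius, or is a point
mass, then $d\Phi/dr=\nu(g_N/a_0)\,g_N$ at all radii.}

\medskip
Such a density is a positive superposition of uniform concentric balls. For one ball,
$u_\tau(y)$ is a positive multiple of the integral of $K_\tau(y-y')\,y'$ over its surface.
This integral points along $\hat y=y/|y|$, because $K_\tau$ is larger on the hemisphere
facing $y$. Hence $n_\tau=\hat y$ for all $\tau$, so that $s_0=g_N$ and $q_0=W(g_N)\hat y$.
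The vector $X$ is also parallel to $\hat y$, and (\ref{AB}) gives $\partial_\tau P=0$. Thus
$P_\tau=h(g_N)\hat y$. Since $\int K_\tau d\tau=1/(4\pi|y|)$, eq.(\ref{chi}) gives a
spherical solution of $\Delta\chi=\nabla\cdot(h\hat y)$. So $d\chi/dr=h(g_N)$, as stated.

\medskip
{\it Statement 3. For a galaxy of any shape, $r\nabla\Phi(x)\to\sqrt{GM_{bar}a_0}\;\hat x$
as $r=|x|\to\infty$ in any direction. Hence the rotation curve becomes flat and}
\begin{equation}\label{btf}
V_{flat}^4=GM_{bar}\,a_0 .
\end{equation}

The space integral of $\nabla\nabla K_\tau$ vanishes, so the gradient of (\ref{chi}) can be
written with the step function $\Theta$ as
\[
\partial_i\chi(x)=-\int d\tau\,d^3y\,\big[P_\tau(y)-\Theta(r^2-\tau)A_0(x)\big]
\cdot\partial_i\nabla K_\tau(y-x).
\]
Let $r$ be large, $\tau\le r^2$ and $|y-x|\le c_1r$ with $c_1$ small. Then
$s_\tau(x)\ge|\nabla\psi_\tau(x)|\ge C^{-1}r^{-2}$. By (\ref{K}), $|u_\tau(x)|\le Cr^{-4}$ and
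$\int|u(y)-u(x)|\,d\tau'\le C|y-x|r^{-3}$. By (\ref{e2}) and (\ref{e3}) the square bracket
is at most $Cr^{-1}(|y-x|/r+\tau/r^2)$ in this region. Elsewhere we use $|P_\tau(y)|\le C/|y|$.
After the substitution $y=ry'$, $\tau=r^2\tau'$, these bounds and (\ref{K}) give an integrable
majorant for the integrand of $r\nabla\chi$, independent of $r$. They also justify the
differentiation.

Now compare with a point mass $M_{bar}$ at the origin, at fixed $y'\ne0$ and $\tau'$.
In (\ref{e3}) we have $\epsilon=O(r^{-3})$ and $b_0$ of order $r^{-2}$, so $A$ and $B$ differ
from their point mass values by $O(r^{-2})$. Also $n_\tau\to\hat y$ and $B=O(1/r)$.
By dominated convergence $r\nabla\chi$ has the same limit as for the point mass.
Statement 2 gives this limit as $\sqrt{GM_{bar}a_0}\,\hat x$, while $r\nabla\psi\to0$.
This proves Statement 3.

In contrast to the result of \cite{larin}, the mass of the star does not appear in (\ref{btf}).

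There is also an exact result for the interior of a nonspherical galaxy at low accelerations,
that is for $a_0\to\infty$ at fixed $Ga_0$. There $w=1$, $k=\sqrt{a_0/s}$, and the
Newtonian term in (\ref{U}) drops out. The dilation $\rho\to\lambda^{-3}\rho(y/\lambda)$ takes
$F$ to $\lambda^{-3}F(y/\lambda)$. At infinity $F\sim\frac23\sqrt{a_0}(GM_{bar})^{3/2}|y|^{-3}$,
so $U$ changes by $\frac23\sqrt{Ga_0}\,M_{bar}^{3/2}\ln\lambda$. For smooth $\rho$ the derivative
at $\lambda=1$ is $\int\rho\,x\cdot\nabla\Phi\,d^3x$. The virial theorem then gives the mass
weighted mean
\begin{equation}\label{vir}
\langle V^2\rangle=\frac23\sqrt{GM_{bar}a_0}
\end{equation}
for any stationary system, discs included. This is the value known in AQUAL and
QUMOND \cite{vir}.

\medskip
{\bf The Solar System.}
Place a point mass $M$, the Sun, at the origin. Let the host galaxy have the density
$(a_0/GD)\,\varrho(y/D)$, where $\varrho\ge0$ is smooth and has compact support. The host may
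have any shape and may contain the Sun. Its field at the origin does not depend on the
length $D$, and $D\to\infty$ is the limit of a uniform external field.

Let $b$ and $q^e$ be the values of $s_0$ and $q_0$ at the origin for the host alone.
They do not depend on $D$ either. The number $b$ is not less than the Newtonian acceleration
produced by the host, and we assume $b>0$. Put
\[
r_M=\sqrt{GM/a_0},\qquad r_1=r_M\,(r_M/D)^{1/3},\qquad g_N=GM/r^2 .
\]

{\it Statement 4. For $r_M\le D$ and $r\le D/2$,}
\begin{equation}\label{main}
\chi(x)=v\cdot x+\chi_0(r)+(q^e\cdot x)f(r)+E(x).
\end{equation}
{\it Here $v=\nabla\chi(0)$, the functions $\chi_0$ and $f$ do not depend on $D$, and}
\begin{align}
&\frac{d\chi_0}{dr}=h(b+g_N)\Big[1-\frac{W(b)}{W(b+g_N)}\Big],\label{mono}\\
&|f(r)|\le C\,r^2/r_M^2\quad\mbox{for } r\le r_M,\label{dip}\\
&|E(x)|\le C\,\frac{a_0r^2}{D}\Big[\ln\frac Dr+\Big(\frac{r_1}{r}\Big)^{3/5}\Big].\label{err}
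\end{align}
{\it The constant $C$ depends only on $\nu$, $\beta$ and $\varrho$. In particular, in a
uniform external field all multipoles of order $l\ge2$ vanish at every radius, and $Q_2=0$.}

\medskip
The reason is that the Sun and the host contribute to $u_\tau$ at different values of $\tau$.
Their fields therefore add in $s_\tau$ as scalars. The direction of the external field enters
only through $q^e$, and only linearly, and an expression linear in one vector cannot contain
a quadrupole. We now prove this in three steps.

{\it Step 1: separated scales.}
Write $u=u^\odot+u^e$ for the contributions of the Sun and the host, and put
$L=|y|+\sqrt\tau$. With $a_0=1$,
\[
u^\odot_\tau=\frac{2\pi r_M^2}{\tau}K_\tau(y)\,y,\qquad
c_1\frac{r_M^2|y|}{L^3}\le s^\odot_\tau\le C\frac{r_M^2|y|}{L^3},
\]
since $s^\odot_\tau=\int_\tau^\infty|u^\odot|\,d\tau'$ is the Newtonian field of a Gaussian
cloud of mass $M$. Smoothness of $\varrho$ and scaling give
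\[
|u^e_\tau(y)|\le\frac{C}{D^2},\qquad \int_0^\infty|u^e_\tau(y)-u^e_\tau(0)|\,d\tau\le \frac{C|y|}{D}.
\]
For a given $\tau_*$, let $\tilde u$ be equal to $u^\odot(y)$ below $\tau_*$ and to $u^e(0)$
above $\tau_*$. Below $\tau_*$ we have $\tilde n=\hat y$, the vector $\tilde p$ is parallel
to $\hat y$, and the part $\tilde q_\perp$ of $\tilde q$ orthogonal to $\hat y$ is constant.
So (\ref{AB}) gives $\partial_\tau\tilde P=\tilde q_\perp\,\partial_\tau k(\tilde s_\tau)$.
Integrating from $\tau=0$, we find that $\tilde P$ is given by the expression
\begin{equation}\label{Pinf}
P^\infty_\tau=k(\bar s)\big[W(\bar s)-W(b)\big]\hat y
+\Big\{k(\bar s)(q^e\cdot\hat y)\hat y+k(b+s^\odot_\tau)\,q^e_\perp\Big\},
\qquad \bar s=b+s_0^\odot,
\end{equation}
with $b$, $q^e$ and $s^\odot_\tau$ replaced by $s^e_{\tau_*}(0)$, $q^e_{\tau_*}(0)$ and
$s^\odot_\tau-s^\odot_{\tau_*}$.

{\it Step 2: comparison with the true field.}
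Put $\ell=L+r_1^{3/5}L^{2/5}$. We claim that
\begin{equation}\label{diff}
|P_\tau(y)-P_\tau^\infty(y)|\le C\min(1,\ell/D)\,(L/|y|)^{3/2}.
\end{equation}
Both fields are bounded, so it is enough to treat small $\ell/D$. Choose $\tau_*=D\ell$,
which exceeds $\tau$. Using $r_M^2=r_1^{3/2}D^{1/2}$ and $r_1^{3/2}L\le\ell^{5/2}$, we get
\[
\int_0^\infty|u-\tilde u|\,d\tau'\le
C\Big(\frac{r_M^2|y|}{\tau_*^{3/2}}+\frac{\tau_*}{D^2}+\frac{|y|}{D}\Big)\le\frac{C\ell}{D}.
\]
The replacements listed after (\ref{Pinf}) change the arguments by $O(\ell/D)$ as well, so
$|\tilde P-P^\infty|\le C\ell/D$ by (\ref{kb}). Also $\tilde s_\tau\ge b/2$, so (\ref{e3})
gives $|A-\tilde A|+|B-\tilde B|\le C\ell/D$. It remains to bound the product
$|n_\tau-\hat y|\,|\tilde B_\tau|$. For its factors we have
\[
|n_\tau-\hat y|\le2\min\Big(1,\frac{|u_\tau^e|}{|u_\tau^\odot|}\Big),\qquad
|\tilde B_\tau|\le C\min\Big(1,\int_0^\tau|u^\odot|\,d\tau'\Big).
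\]
If $\tau\le|y|^2/10$, then $|u^\odot|$ increases on $(0,\tau)$. The product is then at most
$C\tau|u^e_\tau|\le CL/D$. If $\tau>|y|^2/10$, then $|u_\tau^\odot|\ge c_1r_M^2|y|L^{-5}$.
We use $\min(1,z)\le\sqrt z$ in both factors and $\int_0^\infty|u^\odot|\,d\tau'=r_M^2/|y|^2$.
The product is then at most
\[
C\,\frac{L^{5/2}}{D\,r_M|y|^{1/2}}\cdot\frac{r_M}{|y|}=C\,\frac LD\Big(\frac{L}{|y|}\Big)^{3/2}.
\]
This proves (\ref{diff}).

{\it Step 3: integration.}
For a vector field $Z_\tau(y)$, let $I_j[Z](x)$ be the integral of
$Z_\tau(y)\cdot\nabla K_\tau(y-x)$ over $\tau$ and $y$, with the Taylor polynomial of degree
$j$ in $x$ subtracted from the kernel. If $|Z|\le\omega(L)(L/|y|)^2$ with a nondecreasing
$\omega$, then for $j=1,2$
\begin{equation}\label{I}
|I_j[Z](x)|\le C\int_0^\infty\omega(L)\min\Big(\frac{r^j}{L^j},\frac{r^{j+1}}{L^{j+1}}\Big)dL .
\end{equation}
To check this, note that the measure $(L/|y|)^2d^3y\,d\tau$ of the layer $(L,L+dL)$ is
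$CL^4dL$. For $L>2r$, the Taylor remainder is at most $Cr^{j+1}L^{-5-j}$ by (\ref{K}).
For $L<2r$, the subtracted polynomial is at most $Cr^jL^{-4-j}$. In the same region the
unexpanded kernel contributes at most
\[
C\omega(2r)\int_{|y|<2r}\frac{r^2\,d^3y}{|y|^2|y-x|^2}\le Cr\,\omega(2r),
\]
which is also bounded by the right hand side of (\ref{I}).

Denote the first term of (\ref{Pinf}) by $P^{(0)}$ and the term in braces by $P^{(1)}$.
By (\ref{cond}), (\ref{kb}) and the lower bound on $s_\tau^\odot$, both satisfy the hypothesis
of (\ref{I}) with $\omega=C\min(1,L^4/r_M^4)$. For $P^{(1)}$ this bound carries the extra factor
$|q^e|$. These bounds and (\ref{diff}) at small $L$, and (\ref{e1}) at large $L$, show that
$v_i=-\int P\cdot\partial_i\nabla K_\tau\,d^3y\,d\tau$ converges absolutely. Hence
\[
\chi=v\cdot x+I_1[P^{(0)}]+I_1[P^{(1)}]+I_1[P-P^\infty].
\]

The field $P^{(0)}$ is radial and independent of $\tau$. Its linear Taylor term vanishes by
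parity, and the argument of Statement 2 gives (\ref{mono}).

The term $I_1[P^{(1)}]$ is linear in $q^e$ and invariant under joint rotations of $q^e$ and $x$.
So it has the form $(q^e\cdot x)f(r)$. Since $P^{(1)}$ is even in $y$ and $\nabla^3K_\tau$ is odd,
$I_1[P^{(1)}]=I_2[P^{(1)}]$. Now (\ref{I}) with $j=2$ gives (\ref{dip}).

Finally, (\ref{I}) with $j=1$ and $\omega=C\min(1,\ell/D)$ gives (\ref{err}) for
$E=I_1[P-P^\infty]$. All three terms are $o(r)$ as $r\to0$, so $v=\nabla\chi(0)$.
Statement 4 is proved.

\medskip
Let us apply (\ref{main}) to Saturn, with $r\approx10$ AU and $r_M\approx7000$ AU.
The term $v\cdot x$ accelerates the Sun and the planets alike. For the function (\ref{rar}) the
term (\ref{mono}) contains the factor $e^{-r_M/r}\approx e^{-700}$. The dipole term is at most
of order $a_0r^3/r_M^2$. It has one more power of $r/r_M$ than the term (\ref{q2}) of QUMOND,
which is of order $a_0r^2/r_M$.

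A quadrupole can come only from $E$. For $D=1$ kpc the factor multiplying $Cr^2$ in (\ref{err})
is $9\cdot10^{-29}$ s$^{-2}$, about thirty times below the uncertainty of \cite{hees}.
We have not evaluated $C$, so at finite $D$ this is a comparison of orders of magnitude.
The vanishing of $Q_2$ in a uniform field is exact.

Eq.(\ref{mono}) also describes a light companion of a star at any separation in a uniform
external field. The dipole term drops out after averaging over directions. For $\beta=0$ the
mean attraction is $\nu\big((b+g_N)/a_0\big)\,g_N$. For $\beta>0$, concavity of $W$ gives
$W(b+g_N)-W(b)\le w(b)g_N$, and the relative excess over the Newtonian force satisfies
\begin{equation}\label{wb}
0\le\frac{1}{g_N}\frac{d\chi_0}{dr}\le\frac{\max h}{a_0}\,\frac{\beta}{e^{\beta b/a_0}-1}.
\end{equation}
For the function (\ref{rar}), $\max h<0.65\,a_0$. With $b\ge a_0$ and $\beta=5$ the excess is
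below $2.3\%$ at all separations. Statements 1--4 hold for every $\beta$.

\medskip
{\bf Lensing.}
Light propagates in the metric (\ref{metric}), which contains the same potential $\Phi$ that
moves the stars. It is therefore deflected as it would be in General Relativity by a dark halo
producing that potential. For a spherical galaxy and a large impact parameter $\xi$,
Statement 2 gives the angle
\begin{equation}
\frac{2}{c^2}\int|\nabla_\perp\Phi|\,dz\;\to\;
\frac{2V_{flat}^2}{c^2}\int_{-\infty}^{\infty}\frac{\xi\,dz}{\xi^2+z^2}
=\frac{2\pi\sqrt{GM_{bar}a_0}}{c^2}.
\end{equation}

\section{Discussions}

In AQUAL and QUMOND one function $\nu$ fixes the rotation curves, the quadrupole $Q_2$ and the
force in wide binary stars. The Cassini data then limit the enhancement of the Galactic
acceleration at the Sun to $2\%$, whereas at least $10\%$ is needed \cite{wp}. Statements 2 and 4
show that this link does not follow from an action principle with a single acceleration scale.
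In a spherical host the present model gives the full enhancement (\ref{rar}), while $Q_2$ tends
to zero as the host becomes large.

The model also separates the Cassini test from the wide binary test, whose outcome is disputed
\cite{cook,chae}. According to (\ref{wb}), binaries would constrain $\beta$. Such an analysis must
include comparable masses and the dipole term of (\ref{main}). That term need not be small at
$r\sim r_M$ and may also matter for distant comets.

Several questions remain open. For discs we have derived (\ref{btf}) and (\ref{vir}), but their
full rotation curves require a numerical evaluation of (\ref{chi}), and no fit to data is made
here. Statement 4 treats the Galaxy as smooth and omits individual neighbouring stars. The
covariant action has been reduced to (\ref{lag}) only for static weak fields. In related theories
the foliation becomes dynamically important in nonstationary systems \cite{fl}, and we have
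studied neither this regime nor stability. We make no claim about galaxy clusters or cosmology;
the latter is treated in other theories in \cite{sz,bs}.

\section{Conclusions}

A nonlocal action with one new dimensional constant gives flat rotation curves with
$V_{flat}^4=GM_{bar}a_0$ for galaxies of any shape. Free fall is universal, and lensing is governed
by the same potential. Spherical systems with outwardly decreasing density obey the radial
acceleration relation exactly. For every admissible interpolating function, including the one
fitted to galaxies, a uniform galactic field induces no quadrupole and no higher multipoles in
the Solar System.

\end{document}
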